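\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mr}{Main Result}
\newtheorem*{introth}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\C\mathrm{P}^1}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Dt}{\Delta_{\mathrm{t}}}
\newcommand{\Ds}{\Delta_{\mathrm{s}}}
\newcommand{\Bf}{B_{\mathrm{f}}}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\vungoc}{V\~u Ng\d{o}c}

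\title[Semi-toric polytopes and Hamiltonian $T$-spaces]{Unlabeled semi-toric polytopes and Hamiltonian $T$-spaces in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A semi-toric system on a symplectic $2n$-manifold has an underlying Hamiltonian action of an $(n-1)$-torus and a family of convex polytopes. Hohloch, Sabatini and Sepe showed that, on a closed $4$-manifold, a labeled polygon determines the action. This paper shows that in every dimension, and without compactness, a single polytope with all its labels erased determines the action. It also describes exactly which polytopes arise from the same action. As an application, the action extends to a toric one if and only if a graph read off from the polytope is bipartite. In dimension six this can happen although no polytope of the system is Delzant.
\end{abstract}

\maketitle
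\tableofcontents

\section{Introduction}

This paper compares two kinds of objects: integrable systems in which all integrals but one generate a torus action, and the torus actions themselves. The former are described by convex polytopes, in the tradition of Delzant \cite{De}. The latter are the complexity one spaces of Karshon \cite{Ka} and Karshon \& Tolman \cite{KT01,KT03}.

Let $(M,\omega)$ be a connected symplectic manifold of dimension $2n\ge4$ and let $T$ be a torus of dimension $n-1$. A \textbf{Hamiltonian $T$-space} is a triple $(M,\omega,\Phi)$, where $\Phi:M\to\ft^*$ is a proper moment map of an effective $T$-action. A \textbf{semi-toric system} is an integrable system $(\Phi,H):M\to\ft^*\times\R$ on such a space whose singular points are non-degenerate and have no hyperbolic blocks. For $n=2$, \vungoc\ \cite{VN} attaches to it a family of convex polygons, one for each choice of cuts at the focus-focus values. Convexity in higher dimensions is studied by Wacheux \cite{Wa} and by Ratiu \& Wacheux \& Zung \cite{RWZ}, and Sepe \& Tolman \cite{ST} prove that the fibers are connected for all $n$.

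Which invariants of the system are needed to recover $(M,\omega,\Phi)$? The question goes back to Pelayo \& \vungoc\ \cite[Remark 6.2]{PV}. For closed $4$-manifolds, Hohloch \& Sabatini \& Sepe \cite[Theorem 3.1]{HSS} prove that a labeled polygon and the number of focus-focus points suffice, by computing Karshon's graph from them. Le Floch \& Palmer \cite[Section 4.5]{LP} examine the information that is lost in this passage. These arguments depend on Karshon's classification. In higher dimensions the classification in \cite{KT03} requires that no reduced space be a point, and it involves a global invariant, the painting, which records how exceptional orbits wind around each other. The result below answers the question for all $n$ (cf.\ Theorem \ref{thm:main}).

\begin{mr}
Any polytope of a semi-toric system, regarded merely as a subset of $\ft^*\times\R$, determines the underlying Hamiltonian $T$-space up to isomorphism. The polytopes of all semi-toric systems on that space form exactly one class of an explicit combinatorial equivalence relation.
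\end{mr}

Thus compactness, the restriction on the dimension, the labels and the number of focus-focus points all disappear from the theorem of \cite{HSS}, and the equivalence class is precisely the information that is needed. Roughly speaking, two polytopes are equivalent if one is obtained from the other by moving creases along entire hyperplanes between top and bottom, and by exchanging top and bottom on components of the remaining singular set.

The proof has three ingredients. First, the exceptional orbits can be read off from the unlabeled polytope, although the focus-focus points cannot. Second, each component of the focus-focus set projects onto a convex set, and this prevents the components from being braided (Lemma \ref{lem:unbraid}). Third, the system is toric near the remaining exceptional orbits, including the reduced spaces that are points. Together they identify the orbit spaces, and a lifting theorem of \cite{KT01} then identifies the $T$-spaces. The bookkeeping by concave functions is modeled on the divisorial polytopes of Ilten \& S\"u\ss\ \cite{IS}, and the passage between elliptic and focus-focus points is a version of Symington's nodal trade \cite{Sy}.

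As in \cite{HSS}, a system is called \emph{adaptable} if its $T$-action extends to an effective Hamiltonian $T\times S^1$-action. On closed $4$-manifolds this holds if and only if one of the polygons is Delzant \cite[Theorem 4.1]{HSS}.

\begin{introth}
A semi-toric system is adaptable if and only if the overlap graph of any of its polytopes is bipartite. There is an adaptable system on a closed $6$-manifold none of whose polytopes is Delzant.
\end{introth}

These statements are Theorem \ref{thm:adapt} and Example \ref{ex:six}. The condition is a polytope form of the $2$-colorability of the skeleton which Liu, Palmer and Tolman use in their study of toric extensions (cf.\ Liu \cite{Li1,Li2}).

\subsection*{Organization of the paper}
Section \ref{sec:prelim} recalls the results that are used and constructs the polytopes. Section \ref{sec:main} states and proves the main theorem. Section \ref{sec:adapt} treats adaptability.

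\subsection*{Conventions}
The circle is $\R/2\pi\Z$, and $\Lambda\subset\ft$ is the lattice of generators of homomorphisms $S^1\to T$. Let $\cA$ be the group of functions $x\mapsto\langle x,\zeta\rangle+c$ on $\ft^*$ with $\zeta\in\Lambda$ and $c\in\R$, and write $f\equiv g$ if $f-g\in\cA$. On a convex set with non-empty interior, functions given locally modulo $\cA$ glue to a function which is unique modulo $\cA$. Polytopes may be unbounded. Faces of polytopes and pieces of piecewise affine functions are only required to be locally finite. A function on a subset of a vector space is smooth if it locally extends to a smooth function.

\section{Hamiltonian $T$-spaces and semi-toric systems}\label{sec:prelim}

\subsection{Hamiltonian $T$-spaces}
An isomorphism of Hamiltonian $T$-spaces is a symplectomorphism which intertwines the moment maps. The following facts can be found in \cite{LMTW} and \cite[Sections 2, 4--7]{KT01}.

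The image $\Delta=\Phi(M)$ is closed, convex and locally polyhedral, and $\Phi:M\to\Delta$ is open with connected fibers. An orbit whose stabilizer $S$ has dimension $k$ has a neighborhood isomorphic to a neighborhood of the central orbit in the model
\[
Y=T\times_S(\fs^\circ\times\C^{k+1}).
\]
Here $S$ is identified with the kernel of a non-trivial character $z\mapsto z^\xi=\prod_{j=0}^k z_j^{\xi_j}$ of $(S^1)^{k+1}$, and $\xi$ is unique up to sign. Such an isomorphism is called a \textbf{chart}.

The orbit is \textbf{short} if $\xi$ has entries of both signs, and \textbf{tall} otherwise. A short orbit is a whole fiber of $\Phi$, while every other non-empty reduced space is a closed connected surface. Accordingly $\Delta=\Ds\sqcup\Dt$, with $\Ds$ closed. The orbit is \textbf{exceptional} if $\sum|\xi_j|>1$. At a non-exceptional orbit one may take $\xi=(1,0,\dots,0)$. The model then depends only on the germ of $\Delta$, and $(\Phi,z_0)$ identifies a neighborhood in $M/T$ with an open subset of $\Delta\times\C$.

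The model $Y$ is toric for $T\times_S(S^1)^{k+1}$, and $\xi$ identifies the quotient of this torus by $T$ with $S^1$. Hence there is a toric moment map $(\Phi,y)$ on $Y$, with $y$ unique modulo $\cA$ once the sign of $\xi$ is fixed, such that
\begin{equation}\label{eq:facets}
\tfrac12|z_j|^2=\alpha_j(\Phi)+\xi_jy,\qquad \alpha_j\in\cA .
\end{equation}
The linear parts of the functions $\alpha_j+\xi_jy$ are part of a basis of $\Lambda\oplus\Z$. The image of $(\Phi,y)$ is the cone on which these functions are non-negative, and this cone determines $Y$.

\begin{definition}[\textbf{Profile}]
For a tall orbit over $x\in\Delta$, choose $\xi\ge0$. Its \emph{profile} is the germ at $x$ of the function $\min_{\xi_j>0}\alpha_j/\xi_j$ on $\Delta$, taken modulo $\cA$.
\end{definition}

The profile is minus the minimum of $y$ on the fibers of $\Phi$ in $Y$. It depends only on $x$, $S$ and the slice representation, so isomorphisms preserve it. By the basis property, it vanishes exactly when the orbit is non-exceptional.

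\begin{theorem}[Karshon \& Tolman {\cite[Propositions 3.3 and 4.2]{KT01}}]\label{thm:KT}
Let $M$ and $M'$ be Hamiltonian $T$-spaces with the same Duistermaat--Heckman measure. Assume that, for each of them, restriction from the orbit space to some regular reduced space is injective on $H^2(\,\cdot\,;\Z)$. If a homeomorphism $M/T\to M'/T$ lifts near every orbit to an orientation preserving equivariant diffeomorphism intertwining the moment maps, then $M$ and $M'$ are isomorphic.
\end{theorem}

\subsection{Semi-toric systems}
Fix a semi-toric system $F=(\Phi,H)$. Thus $H$ is $T$-invariant, and at each point the linearized action of the stabilizer in $\ft\times\R$ is a product of elliptic and focus-focus blocks (cf.\ \cite[Definition 1.2]{ST}). Since $\Phi$ is open and proper,
\[
B:=F(M)=\{(x,h)\mid x\in\Delta,\ h_-(x)\le h\le h_+(x)\}
\]
with $h_\pm$ continuous. Two results are quoted.

\begin{itemize}[leftmargin=2em]
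\item The fibers of $F$ are connected (Sepe \& Tolman \cite[Theorem 1.6]{ST}).
\item Points with only elliptic blocks form an open set, and their $\ft\times\R$-orbits are open in their fibers. Near a compact orbit of such points, $F$ is the composition of a toric moment map with a local diffeomorphism (Eliasson \cite{El}, Dufour \& Molino \cite{DM}; cf.\ Miranda \& Zung \cite{MZ}).
\end{itemize}

An \textbf{action} on an open subset of $B$ is a smooth function $y$ with $\partial_hy>0$ such that $(\Phi,y\circ F)$ generates an effective $T\times S^1$-action. Let $\Bf$ be the image of the points with a focus-focus block. A fiber over $B\setminus\Bf$ is a single compact orbit, and near it $T$ acts through a subtorus of the local $n$-torus. So actions exist locally on $B\setminus\Bf$, and they are unique modulo $\cA$.

\begin{lemma}\label{lem:types}
Each $q\in M$ is of exactly one of the following types.
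\begin{enumerate}[leftmargin=2.5em]
\item[\rm(R)] The orbit of $q$ is non-exceptional, and $H$ has non-zero derivative there along the reduced space.
\item[\rm(E)] For a suitable sign of $\xi$, the orbit has a chart, called a \emph{toric chart}, in which $H$ is a smooth function of $(\Phi,y)$ with $\partial_yH>0$.
\item[\rm(F)] The point has a focus-focus block, and $\xi=(1,1,0,\dots,0)$.
\end{enumerate}
Only points of type {\rm(F)} have focus-focus blocks. The points of type {\rm(E)} are those of the fibers $F^{-1}(x,h_\pm(x))$. Each of these fibers is one $T$-orbit, called the \emph{top} or \emph{bottom} orbit over $x$.
\end{lemma}

\begin{proof}
If $dH$ does not vanish on $\ker d\Phi(q)$, it defines a non-zero $S$-invariant linear form on $\C^{k+1}$. This gives (R). The stabilizer in $\ft\times\R$ then has Lie algebra $\fs$, so all blocks are elliptic.

Otherwise the $\ft\times\R$-orbit of $q$ is its $T$-orbit, and the linearized action is a Cartan subalgebra of $\mathfrak{sp}(\C^{k+1})$ containing $\fs$ with codimension one. Hence there is at most one focus-focus block. If there is none, the elliptic normal form gives (E). If there is one, the centralizer of the subalgebra is $\C^*\times(S^1)^{k-1}$. Then $S$ is its maximal compact subgroup, which gives (F).

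In a chart with $\xi=(1,1,0,\dots,0)$, define $p$, $r$ and $\ell\in\cA$ by
\[
p=z_0z_1,\qquad \ell(\Phi)=\tfrac12(|z_0|^2-|z_1|^2),\qquad r=\tfrac12(|z_0|^2+|z_1|^2)=\sqrt{\ell^2+|p|^2}.
\]
By Schwarz \cite{Sc}, $H=g(\Phi,p,r)$ with $g$ smooth. The quadratic forms $\operatorname{Re}p$, $\operatorname{Im}p$, $r$ span a copy of $\mathfrak{sl}(2,\R)$, in which $\operatorname{Re}(\bar cp)+er$ is hyperbolic exactly when $|c|>|e|$. Therefore a point with $r=0$ is of type (F) if and only if
\begin{equation}\label{eq:ff}
|\nabla_pg|>|\partial_rg|
\end{equation}
there. On its reduced space $r=|p|$, so such a point is not a local extremum of $H$.

It follows that the extrema of $H$ on the fibers of $\Phi$ are of type (E). Conversely, an orbit of type (E) is isolated in its $F$-fiber, hence equals that fiber. If it is tall, its complement in the reduced surface is connected, so $H-H(q)$ has constant sign there.
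\end{proof}

A \textbf{seam} is a set $W=\Delta\cap\{\ell=0\}$, where $\ell\in\cA$ has primitive linear part, which meets the interior of $\Delta$ and lies in $\Dt$. Put $\psi_W=\min(0,\ell)$. Modulo $\cA$ this does not depend on the sign of $\ell$. For a locally finite family of seams, the signs are chosen so that all the $\ell$ are positive at a common point of $\Delta$. Sums of the $\psi_W$ are then locally finite.

\begin{lemma}\label{lem:ff}
The components of the set of points of type {\rm(F)} form a locally finite family. Let $N$ be one of them.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=2.5em]
\item $\Phi$ maps $N/T$ homeomorphically onto a seam $W$, and each orbit in $N$ has profile $\psi_W$.
\item There is an invariant function $p$ near $N$ such that each orbit in $N$ has a chart with $\xi=(1,1,0,\dots,0)$ and $p=z_0z_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a point of type (F), and let $S^1_\ell\subset T$ be the circle generated by the function $\ell$ above. Let $N$ be the component of its fixed set through the point. It is a toric $T/S^1_\ell$-manifold with proper moment map, so $N/T\cong\Phi(N)$. The points of type (F) are closed in $M$, and open in $N$ by \eqref{eq:ff}. So they fill $N$. In a chart they can only occur at $r=0$, which proves local finiteness and shows that $N$ is a component. The set $\Phi(N)$ is closed. By the charts and the openness of $\Phi$, it is open in the convex set $\Delta\cap\{\ell=0\}$ and meets the interior of $\Delta$. Together with \eqref{eq:facets}, this proves (a).

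The normal bundle of $N$ is a sum $L_0\oplus L_1$ of equivariant Hermitian line bundles on which $S^1_\ell$ has weights $1$ and $-1$. All stabilizers act trivially on $L_0\otimes L_1$, so this bundle descends to the convex set $W$. Hence $L_1\cong L_0^*$ equivariantly. Let $Q$ be the unit circle bundle of $L_0$. Let $X$ be a neighborhood of $Q\times\{0\}$ in $Q\times\R$, with the minimal coupling form of an invariant connection. Then $X$ is a toric $T$-manifold on which $S^1_\ell$ acts freely. By the equivariant symplectic neighborhood theorem, $M$ is isomorphic near $N$ to the circle reduction of $X\times\C^2$ along $\ell(\Phi_X)=\frac12(|z_0|^2-|z_1|^2)$. Put $p=z_0z_1$. The local normal form of $X$ provides the charts.
\end{proof}

In the coordinate $p$ the reduced symplectic form is $\frac12dr\wedge d\arg p$. Therefore
\begin{equation}\label{eq:disc}
\tfrac1{2\pi}\operatorname{area}\{|p|\le s\}=\tfrac12\big(\sqrt{\ell^2+s^2}-|\ell|\big).
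\end{equation}

\subsection{Semi-toric polytopes}
This subsection carries out the construction of \cite{VN} for all $n$. Denote the focus-focus components by $N_i$ and their seams by $W_i$. Put $\psi_i=\psi_{W_i}$, and write $H|_{N_i}=h_i\circ\Phi$. A sign $\ep_i$ defines the \textbf{cut}
\[
l_i=\{(x,h)\in B\mid x\in W_i,\ \ep_i(h-h_i(x))\ge0\}.
\]

Let $2\pi a(x,h)$ be the area of $\{H\le h\}$ in the reduced space at $x$, and put $D(x)=a(x,h_+(x))$. Then $D$ is the Duistermaat--Heckman function, and $\Dt=\{D>0\}$. If $y$ is an action, the reduced form is $dy\wedge d\theta$ for an angle $\theta$, so $y-a$ is locally independent of $h$. The function $a$ is strictly increasing in $h$. It is continuous: near $N_i$, use dominated convergence and the bound $\partial r/\partial|p|\le1$.

The local functions $\pm y(x,h_\pm(x))$ glue to functions $\Psi_\pm$ on $\Delta$. By \eqref{eq:facets} they are concave and piecewise affine, and their germs on $\Dt$ are the profiles of the top and bottom orbits. Moreover,
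\begin{equation}\label{eq:ends}
a-\Psi_-\ \text{ and }\ a-D+\Psi_+\ \text{ are actions near the bottom and the top,}
\end{equation}
respectively.

\begin{proposition}\label{prop:polytope}
The functions $\Psi_\pm$ can be chosen so that $D=\Psi_++\Psi_-+\sum\psi_i$. Given signs $\ep_i$, put $G_\pm=\Psi_\pm+\sum_{\ep_i=\pm1}\psi_i$ and $f=a-G_-$. Then $(x,h)\mapsto(x,f(x,h))$ is a homeomorphism from $B$ onto the convex set
\begin{equation}\label{eq:P}
P=\{(x,y)\mid x\in\Delta,\ -G_-(x)\le y\le G_+(x)\}.
\end{equation}
Near each $b\in B\setminus\Bf$ the function $f-\sum_{b\in l_i}\ep_i\psi_i$ is an action. In particular, $f$ is an action off the cuts.
\end{proposition}

\begin{proof}
The claim is that near $(x_0,h_0)\in B\setminus\Bf$ the function
\begin{equation}\label{eq:action}
a-\Psi_--\sum_{x_0\in W_i,\ h_i(x_0)<h_0}\psi_i
\end{equation}
is an action. This holds at the bottom, and it propagates along vertical segments missing $\Bf$.

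Let $h'<h''$ be heights just below and just above a focus-focus value over $x_0$, and let $I$ index the components meeting that fiber. Take actions $y'$ and $y''$ near $(x_0,h')$ and $(x_0,h'')$, and consider, for $x$ near $x_0$,
\[
e(x)=(y''-a)(x,h'')-(y'-a)(x,h')+\sum_{i\in I}\psi_i(x).
\]
Removing small discs $|p_i|<s$ from $\{h'\le H\le h''\}$ leaves a smooth family of compact surfaces with boundary. By \eqref{eq:disc} and $\psi_i=\frac12(\ell_i-|\ell_i|)$, the function $e$ is therefore smooth. If $x$ lies on none of the $W_i$, then $y'$ continues along $\{x\}\times[h',h'']$, so $e\equiv0$ near $x$. Thus $de$ is continuous and takes values in $\Lambda$ on a dense set. Hence $e\equiv0$, and the claim passes across the focus-focus value.

Comparing \eqref{eq:action} with \eqref{eq:ends} at the top gives $D\equiv\Psi_++\Psi_-+\sum\psi_i$. Subtracting \eqref{eq:action} from $f$ gives $\sum_{b\in l_i}\ep_i\psi_i$ modulo $\cA$. Finally, the map onto $P$ is a proper continuous bijection.
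\end{proof}

The sets \eqref{eq:P} are the \textbf{semi-toric polytopes} of the system. For given signs, they are unique up to the shears $(x,y)\mapsto(x,y+\alpha(x))$ with $\alpha\in\cA$. For $n=2$ they are the polygons of \cite[Theorem 3.8]{VN}, without labels.

\section{The main theorem: from unlabeled polytopes to $T$-spaces}\label{sec:main}

In this section a \emph{polytope} is any set $P$ of the form \eqref{eq:P}, where $G_\pm$ are concave and piecewise affine and $D:=G_++G_-\ge0$. The set $P$ determines $\Delta$, $G_\pm$ and $\Dt=\{D>0\}$, and hence the seams.

\begin{definition}[\textbf{Multiplicities and cores}]
For a seam $W$, let $m_\pm(W)$ be the largest integer $m\ge0$ such that $G_\pm-m\psi_W$ is concave, and put $m(W)=m_+(W)+m_-(W)$. The \emph{cores} of $P$ are the functions
\[
\Gamma_\pm=G_\pm-\sum_Wm_\pm(W)\psi_W,
\]
which are defined modulo $\cA$. Let $\Sing(G)$ be the set of points of $\Delta$ near which $G\not\equiv0$, and put $\Sing(P)=\Sing(\Gamma_+)\cup\Sing(\Gamma_-)$.
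\end{definition}

\begin{definition}[\textbf{Equivalent polytopes}]\label{def:equiv}
Two polytopes $P$ and $P'$ are \emph{equivalent} if $\Delta=\Delta'$, $D=D'$, and $\Sing(P)=\Sing(P')$ is a disjoint union of closed sets $K_0$ and $K_1$ such that
\[
\Gamma'_\pm\equiv\Gamma_\pm\ \text{ near each point of }K_0,\qquad
\Gamma'_\pm\equiv\Gamma_\mp\ \text{ near each point of }K_1 .
\]
\end{definition}

Equivalent polytopes have the same numbers $m(W)$, because $\sum m(W)\psi_W=D-\Gamma_+-\Gamma_-$.

\begin{theorem}\label{thm:main}
Let $(M,\omega,(\Phi,H))$ and $(M',\omega',(\Phi',H'))$ be semi-toric systems of dimension $2n\ge4$ for the same torus $T$, not necessarily compact. Let $P$ and $P'$ be any of their semi-toric polytopes.
\begin{enumerate}[label={\rm(\arabic*)},leftmargin=2.5em]
\item The spaces $(M,\omega,\Phi)$ and $(M',\omega',\Phi')$ are isomorphic if and only if $P$ and $P'$ are equivalent. In particular, the set $P$ determines $(M,\omega,\Phi)$.
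\item Every polytope equivalent to $P$ is a semi-toric polytope of some semi-toric system $(M,\omega,(\Phi,\widehat H))$.
\end{enumerate}
\end{theorem}

Sections \ref{sec:read}--\ref{sec:unbraid} concern a single system with polytope $P$. The proof is completed in Section \ref{sec:proof}.

\subsection{Exceptional orbits from $P$}\label{sec:read}
A crease of $P$ along a seam may come from a cut or from elliptic points. The next lemma shows that the $T$-action looks the same in both cases.

\begin{lemma}\label{lem:read}
Let $\Psi$ be $\Psi_+$ or $\Psi_-$, and let $W$ be a seam such that $\Psi-\psi_W$ is concave. Then $\Psi\equiv\psi_W$ near each point of $W$, and the corresponding top or bottom orbits over $W$ have $\xi=\pm(1,1,0,\dots,0)$.
\end{lemma}

\begin{proof}
Let $x\in W$. The orbit is tall, so assume that $\xi_j>0$ for $j\le s$ and $\xi_j=0$ for $j>s$. Put $\lambda_j=\alpha_j/\xi_j$ for $j\le s$. Near $x$, $\Psi\equiv\min\lambda_j$ and $\Delta=\{\alpha_j\ge0\text{ for }j>s\}$. The functions $\lambda_j-\lambda_0$ for $1\le j\le s$ and $\alpha_j$ for $j>s$ vanish at $x$ and have independent differentials.

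The hypothesis implies that $\Psi$ is non-differentiable at every point of $W\cap\operatorname{int}\Delta$. So, after renumbering, $\{\ell=0\}=\{\lambda_0=\lambda_1\}$. If $s\ge2$, there are points of $W\cap\operatorname{int}\Delta$ near $x$ where $\lambda_2$ is the only minimal term, a contradiction. Thus $s=1$. By the basis property, the linear part of $\xi_0\alpha_1-\xi_1\alpha_0$ is $\gcd(\xi_0,\xi_1)$ times a primitive vector. Hence
\[
\lambda_1-\lambda_0=\pm\,\ell/\operatorname{lcm}(\xi_0,\xi_1),
\]
and concavity of $\Psi-\psi_W$ forces $\xi_0=\xi_1=1$.
\end{proof}

A \textbf{flat component} is either a focus-focus component or the set of top (or bottom) orbits over a seam as in Lemma \ref{lem:read}. From now on $N_i$ and $W_i$ range over all flat components and their seams. Let $\cZ\subset M/T$ be the set of exceptional orbits which lie in no flat component.

\begin{proposition}\label{prop:read}
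\mbox{}
\begin{enumerate}[label={\rm(\alph*)},leftmargin=2.5em]
\item There are exactly $m(W)$ flat components over each seam $W$.
\item The cores do not depend on the cuts, and $\Gamma_\pm\equiv\Psi_\pm$ near each point of $\Sing(\Gamma_\pm)\cup\Ds$. The set $\cZ$ is closed. It consists of the short orbits, the top orbits over $\Sing(\Gamma_+)$ and the bottom orbits over $\Sing(\Gamma_-)$.
\item Isomorphisms of the underlying $T$-spaces preserve flat components.
\end{enumerate}
\end{proposition}

\begin{proof}
Concavity of $G_\pm-m\psi_W$ is decided by the jump of the slope at generic points of $W$, to which other seams do not contribute. By Lemma \ref{lem:read}, $m_\pm(W)$ is therefore the number of cuts of sign $\pm$ over $W$, plus one if there is a top (respectively bottom) flat component over $W$. This proves (a).

It also shows that $\Gamma_\pm$ is obtained from $\Psi_\pm$ by subtracting $\psi_W$ for each top (respectively bottom) flat component. Near such a seam $\Gamma_\pm\equiv0$, and elsewhere $\Gamma_\pm\equiv\Psi_\pm$ locally. Now (b) follows from Lemma \ref{lem:types}.

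Finally, the flat components are exactly the connected components of the set of tall exceptional orbits which project onto a seam $W$ and have profile $\psi_W$ everywhere. This description does not involve $H$, which proves (c).
\end{proof}

\begin{remark}
For $n=2$ the seams are the interior points of $\Delta$. If the slope of $G_\pm$ drops by $\kappa$ at such a point, then $m_\pm=\lfloor\kappa\rfloor$. This vertex of $P$ accounts for $\lfloor\kappa\rfloor$ fixed points with weights $\pm1$, and for one further fixed point if $\kappa\notin\Z$. So the algorithm of \cite{HSS} can be run without knowing which vertices are Delzant, hidden Delzant or fake.
\end{remark}

\subsection{Coordinates on the orbit space}

\begin{definition}[\textbf{Coordinates}]
A \emph{coordinate} is a map $w$ from the tall orbits to $\CP=\C\cup\{\infty\}$, together with a function $p_i$ as in Lemma \ref{lem:ff}(b) near each flat component $N_i$, such that:
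\begin{itemize}[leftmargin=2em]
\item $(\Phi,w)$ is a homeomorphism onto $\Dt\times\CP$, and $w\in\{0,\infty\}$ on the tall orbits of $\cZ$;
\item off $\cZ$, the map $(\Phi,w)$ is a diffeomorphism preserving the orientation of the fibers. Here $M/T$ is given the charts $(\Phi,z_0)$ at non-exceptional orbits and $(\Phi,p_i)$ near $N_i$.
\end{itemize}
\end{definition}

Let $\partial_0B$ be the union of the graphs of $h_\pm$, and put $B^\circ=B\setminus\partial_0B$. Consider a function $\rho$ defined on the part of $B^\circ$ near a closed subset of $\partial_0B$. It is \textbf{admissible} if, in toric charts, $\rho-\log|z^\xi|$ extends to a smooth function on $B$. By \eqref{eq:facets}, the condition does not depend on the chart. It is preserved by partitions of unity, so an admissible germ extends from any closed subset to all of $\partial_0B$.

\begin{lemma}\label{lem:coord}
Let $\rho$ be admissible near $F(\cZ)$. There is a coordinate $w$ such that each orbit of $\cZ$ has a toric chart in which $w=\exp(\rho+\mathrm i\arg z^\xi)$. It maps each flat component into $\C^*$, to $0$, or to $\infty$.
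\end{lemma}

\begin{proof}
\emph{The modulus.} Put $\rho=\log|z^\xi|$ near the top and bottom flat components. By \eqref{eq:facets} this is independent of the toric chart at orbits of these components. Extend $\rho$ to an admissible function near $\partial_0B$. Since
\[
\partial_y\log|z^\xi|=\sum\xi_j^2/|z_j|^2,
\]
$\partial_h\rho$ is positive near $\partial_0B$. Over $\Dt$, the function $\rho$ tends to $-\infty$ at the bottom and to $+\infty$ at the top. So its germ extends to $B^\circ$ with $\partial_h\rho>0$, first locally in $x$ and then by a partition of unity in $x$.

\emph{Smoothing $H$.} Near a focus-focus component, choose $p$ by Lemma \ref{lem:ff} and write $H=g(\Phi,p,r)$, patching local functions $g$ by a partition of unity in $x$. The derivatives in \eqref{eq:ff} are determined by $H$ at $r=0$, so \eqref{eq:ff} holds near the component. Let $\beta$ be smooth and constant near $0$, with $0\le\beta'\le1$ and $\beta(t)=t$ for $t\ge1$. Replace $r$ by $\tilde r=\delta\beta(r/\delta)$, where $\delta(x)>0$ is smooth and small. Then $\tilde r$ is smooth in $(x,p)$ and $|\nabla_p\tilde r|\le1$. By \eqref{eq:ff}, $g(x,p,\tilde r)$ has no critical points in $p$.

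Doing this at all focus-focus components gives a function $\tilde H$. Let $E$ be the set of orbits which are neither top nor bottom. Then $(\Phi,\tilde H):E\to B^\circ$ is proper and is a submersion on each reduced space. It is thus a smooth circle bundle, oriented by the reduced forms.

\emph{The argument.} Near $\partial_0B$ the flows of the actions make $E$ a principal circle bundle. Extend this structure to $E$ by patching positive vertical vector fields and normalizing the period. Consider local equivariant smooth maps $\theta$ from $E$ to $S^1$ which in toric charts differ from $\arg z^\xi$ by a smooth function on $B$. This condition is independent of the chart, since a change of toric chart is multiplication by a smooth invariant torus-valued function (Haefliger \& Salem \cite{HS}). These maps form a torsor under the sheaf of smooth $S^1$-valued functions on $B$. As $B$ is contractible, a global $\theta$ exists. If $\theta=\arg z^\xi+\varphi(\Phi,y)$ in a toric chart, compose the chart with the time-one flow of the Hamiltonian $\int\varphi\,dy$. In the new chart $\theta=\arg z^\xi$.

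Put $w=\exp(\rho(\Phi,\tilde H)+\mathrm i\theta)$ on $E$, with $w=0$ at the bottom and $w=\infty$ at the top. Then $(\Phi,w)$ is a homeomorphism, and a diffeomorphism on $E$. At a non-exceptional bottom or top orbit, $w^{\pm1}$ is $z_0$ times a positive smooth function. Near a bottom or top flat component, $w^{\pm1}=z_0z_1$ in charts, and this function is taken as $p_i$.
\end{proof}

\subsection{Unbraiding the flat components}\label{sec:unbraid}
A coordinate turns the flat components into disjoint graphs of maps $W_i\to\CP$. For $n\ge4$ distinct seams can meet in sets of positive dimension, and general position no longer gives an isotopy of these graphs to constant ones. Convexity does.

\begin{lemma}\label{lem:unbraid}
Let $W$ be convex and locally polyhedral, and let $C_1,\dots,C_k$ be closed, convex, locally polyhedral subsets of $W$. Let $b,c_1,\dots,c_k\in\C^*$ be distinct. Every continuous map $v:W\to\C^*$ with $c_i\notin v(C_i)$ for all $i$ is homotopic through such maps to the constant $b$.
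\end{lemma}

\begin{proof}
For $J\subset\{1,\dots,k\}$, put $C_J=\bigcap_{i\in J}C_i$, with $C_\emptyset=W$, and $X_J=\C^*\setminus\{c_i\mid i\in J\}$. Let $\tilde X_J$ be the universal cover based at $b$, which is contractible. Choose loops $\gamma_0,\dots,\gamma_k$ so that each $\pi_J=\pi_1(X_J,b)$ is free on $\gamma_0$ and the $\gamma_i$ with $i\in J$. For $K\subset J$, the inclusion $X_J\subset X_K$ induces maps $\tilde X_J\to\tilde X_K$ and $\pi_J\to\pi_K$, both denoted by $q_K$. The second one kills the $\gamma_i$ with $i\in J\setminus K$. It is a retraction when $\pi_K$ is regarded as a subgroup of $\pi_J$.

The first step is to find lifts $v_J:C_J\to\tilde X_J$ of $v$ such that $q_Kv_J=v_K$ on $C_J$ for all $K\subset J$. Use induction on $|J|$, and assume $C_J\neq\emptyset$. Since $C_J$ is convex, a lift $v_J$ exists, and for each $K\subsetneq J$ there is a unique $g_K\in\pi_K$ with $q_Kv_J=g_Kv_K$ on $C_J$. By induction, $q_L(g_K)=g_L$ for $L\subset K$.

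Now go through the elements $j\in J$ in turn, as in Moore's proof that simplicial groups are Kan complexes. At each stage replace $v_J$ by $g_{J\setminus j}^{-1}v_J$ and update the $g_K$. This makes $g_{J\setminus j}=1$. It preserves an equality $g_{J\setminus j'}=1$ obtained earlier, because before the replacement
\[
q_{J\setminus j'}(g_{J\setminus j})=g_{J\setminus\{j,j'\}}=q_{J\setminus\{j,j'\}}(g_{J\setminus j'})=1 .
\]
At the end all $g_K$ are trivial, as required.

Next triangulate $W$ so that the $C_i$ are subcomplexes. For a simplex $\sigma$, put $J(\sigma)=\{i\mid\sigma\subset C_i\}$. Construct homotopies $\sigma\times[0,1]\to\tilde X_{J(\sigma)}$ from $v_{J(\sigma)}$ to the base point by induction on $\dim\sigma$. A face $\sigma'$ has $J(\sigma')\supset J(\sigma)$, and on it one uses the homotopy already constructed, composed with $q_{J(\sigma)}$. By the first step this defines the map on the boundary of $\sigma\times[0,1]$, and it extends since $\tilde X_{J(\sigma)}$ is contractible. The projections to $\C^*$ fit together to the desired homotopy.
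\end{proof}

\begin{proposition}\label{prop:straight}
Let $w$ be a coordinate which maps each flat component into $\C^*$, to $0$, or to $\infty$. Let $c_i\in\C^*$ be distinct numbers, one for each flat component. There is a coordinate which equals $w$ near $\cZ$ and equals $c_i+p_i$ near each $N_i$.
\end{proposition}

\begin{proof}
The coordinate is changed by flows of time-dependent vector fields on $\Dt\times\CP$ tangent to the spheres. Such flows are complete. Choose a locally finite family of closed neighborhoods $V_i\subset\Delta$ of the $W_i$, disjoint from $\Ds$. First push each flat component which lies at $0$ or $\infty$ slightly into $\C^*$. This is done by a vector field supported over $V_i$ and away from all other exceptional orbits.

Number the components, and suppose that $w=c_i+p_i$ near $N_i$ for $i<k$. The image of $N_k$ is the graph of a smooth map $v:W_k\to\C^*$ which avoids $c_i$ on $W_i\cap W_k$ for $i<k$. Lemma \ref{lem:unbraid} gives a homotopy from $v$ to $c_k$ through such maps. It can be taken smooth, since the constraints are open. Extend its velocity to a vector field supported over $V_k$, away from $0$, from $\infty$ and from the sets $W_i\times\{c_i\}$ with $i<k$. After applying the flow, $w=c_k$ on $N_k$.

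Near $N_k$, the function $w-c_k$ is now a smooth family of orientation preserving local diffeomorphisms in the variable $p_k$, fixing $0$ for $x\in W_k$. Interpolate linearly to its derivative at $p_k=0$. Then deform that derivative to the identity, which is possible because $W_k$ is contractible and $\mathrm{GL}^+(2,\R)$ is connected. Cutting off the generating vector field near $W_k\times\{c_k\}$ achieves $w=c_k+p_k$ near $N_k$.

The later components are carried along and remain in $\C^*$. Over a compact subset of $\Delta$ only finitely many steps have any effect, so the process converges.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Isomorphic spaces have equivalent polytopes]
An isomorphism gives $\Delta=\Delta'$ and $D=D'$. By Proposition \ref{prop:read} it maps $\cZ$ onto $\cZ'$, so $\Sing(P)$ and $\Sing(P')$ agree in $\Dt$. Over $x\in\Sing(P)\cap\Dt$ there are one or two orbits of $\cZ$. The isomorphism either keeps all of them on their side (top or bottom) or moves all of them to the other side. This alternative is locally constant in $x$, since $\cZ$ is closed. As profiles are preserved, $\Gamma'_\pm\equiv\Gamma_\pm$ near $x$ in the first case, and $\Gamma'_\pm\equiv\Gamma_\mp$ in the second.

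Let $V$ be a small convex neighborhood in $\Delta$ of a point of $\Ds$. In a toric chart, $\Gamma_-$ and $\Gamma_+$ are the minima of $\alpha_j/|\xi_j|$ over $\xi_j>0$ and over $\xi_j<0$, respectively. A point of $V\cap\Dt$ lies in $\Sing(\Gamma_\pm)$ exactly when the numbers $|\xi_j|$ of the minimal terms have sum greater than $1$. Let $x_1\in V$ be the image of a point with $|z_j|^2=t\max(0,-\xi_j)$, for small $t>0$. Then $x_1\in\Dt$, and at $x_1$ all terms of each minimum are equal. Hence $\Sing(P)\cap V\cap\Dt$ is empty or star-shaped about $x_1$.

So the same alternative holds throughout this set. The corresponding congruences hold locally on the convex set $V\cap\Dt$, and by continuity on $V$. In particular, $\Sing(P)$ and $\Sing(P')$ are the closures of their parts in $\Dt$. The closures of the sets where the two alternatives hold are the required $K_0$ and $K_1$.
\end{proof}

\begin{proof}[Equivalent polytopes give isomorphic spaces]
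Choose a smooth function $\tau:\Delta\to[0,1]$ equal to $0$ near $K_0$ and to $1$ near $K_1$. Let $U_0$ and $U_1$ be the interiors in $\Delta$ of $\{\tau=0\}$ and $\{\tau=1\}$. Put $K_2=\Ds\setminus(U_0\cup U_1)$, a closed set disjoint from $\Sing(P)$. Let $R_t$ be the rotation of $\CP$ induced by
\[
\exp\Big(\tfrac{\pi \mathrm it}2\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)\Big).
\]
Then $R_0=\mathrm{id}$ and $R_1(w)=1/w$, and every $R_t$ preserves the half-plane $\{\operatorname{Re}w>0\}\subset\C^*$.

\emph{Step 1: matching near $\cZ$.} Use $(x,a)$ to parametrize $B$ and $B'$. Over $U_0$, identify neighborhoods of $F(\cZ)$ and $F'(\cZ')$ by $(x,a)\mapsto(x,a)$. Over $U_1$, use $(x,a)\mapsto(x,D(x)-a)$. By \eqref{eq:ends}, Proposition \ref{prop:read}(b) and Definition \ref{def:equiv}, these maps have the form $(x,y)\mapsto(x,\pm y+\alpha(x))$ in terms of actions, with $\alpha\in\cA$. They therefore identify the toric models, reversing the sign of $\xi$ over $U_1$. Over $K_2$ all cores are locally trivial. There both spaces have the same model, with $\xi=(1,-1,0,\dots,0)$, $a=\frac12|z_0|^2$ and $D-a=\frac12|z_1|^2$.

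Choose an admissible $\rho$ near $F(\cZ)$ which equals
\[
\rho_0=\tfrac12\log\frac a{D-a}=\log|z_0/z_1|
\]
near the points over $K_2$. Near $F'(\cZ')$, define $\rho'(x,a)$ to be $\rho(x,a)$ over $U_0$, to be $-\rho(x,D-a)$ over $U_1$, and to be $\rho_0$ near the points over $K_2$. These germs are admissible. They are compatible, because $\rho_0$ changes sign under $a\mapsto D-a$. Let $w$ and $w'$ be the coordinates given by Lemma \ref{lem:coord}.

Then the following holds:
\begin{itemize}[leftmargin=2.5em]
\item[$(*)$] The bijection $M/T\to M'/T$ defined by $\Phi'=\Phi$ and, on tall orbits, $R_{\tau(\Phi')}^{-1}w'=w$ maps $\cZ$ onto $\cZ'$. It lifts to an isomorphism near each orbit of $\cZ$.
\end{itemize}
Indeed, over $U_0\cup U_1$ the two sides of this equation are the same function in the same model. Over $K_2$ both $w$ and $w'$ equal $z_0/z_1$. There a lift is the time-one flow of the $T$-invariant Hamiltonian
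\begin{equation}\label{eq:rot}
\tfrac\pi2\,\tau(\Phi)\operatorname{Re}(z_0\bar z_1).
\end{equation}

\emph{Step 2: matching the flat components.} By Proposition \ref{prop:read}(a), the flat components can be indexed so that $N_i$ and $N'_i$ have the same seam. Choose distinct $c_i$ with $\operatorname{Re}c_i>0$, and apply Proposition \ref{prop:straight} to $w$ and $w'$. Then $w''=R^{-1}_{\tau(\Phi')}w'$ is a coordinate which maps all flat components into $\C^*$. Apply Proposition \ref{prop:straight} once more to $w''$. Now
\[
w=c_i+p_i\ \text{ near }N_i,\qquad w''=c_i+p_i'\ \text{ near }N'_i,
\]
and nothing has changed near $\cZ$ and $\cZ'$.

\emph{Step 3: lifting.} Define $\Theta:M/T\to M'/T$ by $\Phi'\circ\Theta=\Phi$ and, on tall orbits, $w''\circ\Theta=w$. It is a homeomorphism; at short orbits this follows from properness of the moment maps. Near $\cZ$ it lifts locally by $(*)$.

The model at an orbit of a flat component is determined by $\Delta$ and the seam. Indeed, $\frac12(|z_0|^2-|z_1|^2)=\pm\ell$, and the functions $\frac12|z_j|^2$ with $j\ge2$ are the primitive equations of the facets of $\Delta$. Since $(\Phi,z_0z_1)$ separates orbits in this model and $p'_i\circ\Theta=p_i$, the identity of the model lifts $\Theta$.

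At a non-exceptional orbit, $\Theta$ is a smooth family of orientation preserving diffeomorphisms in $z_0$, parametrized by $\Phi$. It lifts by leaving the other variables of the model unchanged.

It remains to check the cohomological hypothesis of Theorem \ref{thm:KT}. For the proper map $M/T\to\Delta$, the direct images of $\Z$ in degrees $0$ and $1$ are $\Z$ and $0$. In degree $2$ it is the constant sheaf on $\Dt$, extended by zero. Since $\Delta$ is convex, the Leray spectral sequence embeds $H^2(M/T;\Z)$ in the sections of the last sheaf. Since $\Dt$ is connected, a section is determined by its value at any point of $\Dt$. The same applies to $M'$. As $D=D'$, Theorem \ref{thm:KT} gives an isomorphism.
\end{proof}

\begin{proof}[Proof of part {\rm(2)}]
Let $P'$ be any polytope equivalent to $P$. Construct $\tau$ and $w$ on $M$ as in Steps 1 and 2, and put $u=R_{\tau(\Phi)}w$. This coordinate maps all flat components into $\C^*$. By Proposition \ref{prop:read}(b), the orbits $u=\infty$ and $u=0$ over $\Dt$ have profiles $\Gamma'_+$ and $\Gamma'_-$.

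At each orbit of $\cZ$, modify the toric chart as follows. Keep it over $U_0$, reverse the signs of $\xi$ and $y$ over $U_1$, and compose it with the flow of \eqref{eq:rot} over $K_2$. Let $(\Phi,\hat y)$ be the toric moment map of the new chart. There $\log|u|-\log|z^\xi|$ is a smooth function of $(\Phi,\hat y)$, and on overlaps the functions $\hat y$ agree modulo $\cA$ near $\cZ$.

Consider invariant functions which, near each orbit, are smooth functions of $(\Phi,s)$ with positive derivative in $s$, where
\begin{itemize}[leftmargin=2em]
\item $s=\hat y$ at orbits of $\cZ$;
\item $s=|u|^2$ or $s=-|u|^{-2}$ at non-exceptional orbits with $u=0$ or $u=\infty$, respectively;
\item $s=|u|$ at all other orbits.
\end{itemize}
The function $s$ attached to an orbit satisfies this condition at all nearby orbits. So such functions exist over a neighborhood of each $x\in\Delta$. For $x\in\Ds$, take $\hat y$. For $x\in\Dt$, interpolate monotonically between the functions $s$ at the two poles, after adding a large constant at $\infty$. A partition of unity on $\Delta$ yields a global function $\widehat H$ of this kind, and it is smooth on $M$.

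At the orbits of the first two kinds, $(\Phi,\widehat H)$ is non-degenerate with only elliptic blocks. Near $N_i$, the function $\widehat H$ is smooth in $(\Phi,p_i)$ with $\nabla_{p_i}\widehat H\neq0$, so $N_i$ is of type (F) by \eqref{eq:ff}. All other orbits are of type (R). Thus $(\Phi,\widehat H)$ is semi-toric. Its functions $\Psi_\pm$ are $\Gamma'_\pm$, and it has $m(W)=m'_+(W)+m'_-(W)$ focus-focus components over each seam $W$. Giving the sign $\pm$ to $m'_\pm(W)$ of them produces $P'$, after a shear.
\end{proof}

\section{Adaptable and non-adaptable systems}\label{sec:adapt}

A polytope is \emph{Delzant} if at each of its points the primitive normals of the facets through that point are part of a basis of $\Lambda\oplus\Z$. Every Delzant polytope is the moment image of a toric manifold with proper moment map (Delzant \cite{De}, Karshon \& Lerman \cite{KL}). For polytopes of the form \eqref{eq:P} the $T$-moment map is proper too, so this manifold is a semi-toric system with that polytope.

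\begin{definition}[\textbf{Overlap graph}]
The \emph{overlap graph} of $P$ has one vertex for each component of $\Sing(\Gamma_+)$, one for each component of $\Sing(\Gamma_-)$, and $m(W)$ vertices for each seam $W$. Two distinct vertices are joined if the corresponding subsets of $\Delta$ intersect.
\end{definition}

\begin{theorem}\label{thm:adapt}
Let $P$ be any polytope of a semi-toric system. The following are equivalent.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=2.5em]
\item The system is adaptable.
\item $P$ is equivalent to a Delzant polytope.
\item The overlap graph of $P$ is bipartite.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (a) and (b) follows from Theorem \ref{thm:main}(1).

Equivalent polytopes have isomorphic overlap graphs. For a toric system, each vertex corresponds to a set of top orbits or to a set of bottom orbits. By Lemma \ref{lem:read}, two vertices on the same side are not joined. Hence (b) implies (c).

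Conversely, color the vertices by $+$ and $-$ so that adjacent vertices have different colors. The sets of a given color are closed, disjoint and locally finite. Each of them carries a germ modulo $\cA$, namely that of $\Gamma_+$, $\Gamma_-$ or $\psi_W$. Together with the zero germ elsewhere, they glue to concave functions $G'_+$ and $G'_-$. Locally $G'_++G'_-\equiv D$, so the sum may be assumed equal to $D$. Let $P'$ be the resulting polytope.

Over $\Dt$, each germ of $G'_\pm$ is the profile of an orbit of $M$, so $P'$ is Delzant there by \eqref{eq:facets}. Near a point of $\Ds$, the pair $(G'_+,G'_-)$ is congruent to $(\Psi_+,\Psi_-)$ or $(\Psi_-,\Psi_+)$, so $P'$ is Delzant there too. By Lemma \ref{lem:read} for the toric system of $P'$, its cores are obtained by removing exactly the germs of the seam vertices. Let $K_0$ be the union of the components of $\Sing(\Gamma_\pm)$ with color $\pm$, and let $K_1$ be the union of the others. Two components which meet have opposite sides and opposite colors, so $K_0\cap K_1=\emptyset$. Thus $P'$ is equivalent to $P$.
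\end{proof}

In condition (b), the Delzant polytope cannot always be chosen among the polytopes of the given system.

\begin{example}\label{ex:six}
Let $n=3$ and $\Delta=[0,5]\times[0,2]$. Put $\chi(t)=\min(0,-\frac t2,\frac12-t)$ and
\[
A_1=\chi(x_1-1),\qquad A_2=\chi(x_1-3),\qquad L=\min(0,1-x_2).
\]
The polytope $P$ with $G_+=10+A_1+A_2$ and $G_-=L$ is Delzant. Let $M$ be its toric manifold. Define $P'$ by $G'_+=10+A_1$ and $G'_-=A_2+L$. The slopes of $A_1$ and $A_2$ only drop by $\frac12$ at each crease. So in both polytopes the only seam of positive multiplicity is $W=\{x_2=1\}$. The polytopes are equivalent, with $K_0=[1,2]\times[0,2]$ and $K_1=[3,4]\times[0,2]$.

By Theorem \ref{thm:main}(2), $P'$ is a polytope of a semi-toric system on $M$ with the same $T$-action. This system is adaptable. By Proposition \ref{prop:read}, each of its polytopes has top core $A_1$, bottom core $A_2$, and a crease along $W$ on the top or on the bottom. In the first case four facets meet over $(1,1)$, and in the second four facets meet over $(3,1)$. Hence none of its polytopes is Delzant.
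\end{example}

\end{document}
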